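\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FT}{\mathit{FT}}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\bunch}{bunch}

\title{A Simple Distance Sensitivity Oracle with Stretch 3\\ in Subquadratic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$f$-edge fault-tolerant distance sensitivity oracle} ($f$-DSO) estimates the distance between two vertices of a graph after up to $f$ edges have failed. Bil\`o, Chechik, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck [STOC 2023, TheoretiCS 2024] showed that, for constant $f$, undirected, unweighted graphs have $f$-DSOs with stretch $3+\eps$, subquadratic space, and query time $O(n^\alpha/\eps^2)$ for any constant $\alpha \in (0,\frac12)$.

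We give a short, self-contained proof of a stronger statement. For constant $f$, our oracle has stretch $3$ and query time $O(\log^6 n)$. With high probability, it takes space $\Otilde(n^{2-\frac{1}{f+2}})$ and is built in time $\Otilde(mn^{2-\frac{1}{f+2}})$. This also answers the question of those authors whether truly subquadratic space is compatible with polylogarithmic query time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{distance oracle} is a compact substitute for a graph from which distances can be read off quickly. We consider oracles that remain usable when a few edges fail. Let $G=(V,E)$ be an undirected, unweighted graph with $n$ vertices and $m$ edges. An \emph{$f$-edge fault-tolerant distance sensitivity oracle} ($f$-DSO) with \emph{stretch} $\sigma$ receives vertices $s,t$ and a set $F$ of at most $f$ edges, and returns a value between $d_{G-F}(s,t)$ and $\sigma \cdot d_{G-F}(s,t)$.

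Even without failures, a stretch below $3$ requires $\Omega(n^2)$ bits, see Thorup and Zwick~\cite{TZ05}. Accordingly, the $(1{+}\eps)$-approximate $f$-DSO of Chechik, Cohen, Fiat, and Kaplan~\cite{CCFK17} has at least quadratic size. The oracle of Chechik, Langberg, Peleg, and Roditty~\cite{CLPR12} is much smaller, but its stretch grows with $f$. Bil\`o, Chechik, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck~\cite{BCCCFKS24} combined subquadratic space and small query time with a stretch close to $3$.\footnote{Space is counted in words of $O(\log n)$ bits, and $\Otilde$ hides factors polylogarithmic in $n$. \emph{With high probability} (w.h.p.) means with probability $1-n^{-\Omega(1)}$.}

\begin{theorem}[Theorem 1.1 in \cite{BCCCFKS24}]
\label{thm:original}
Fix an integer $f \ge 2$ and a constant $\alpha \in (0,\frac12)$. For every $\eps>0$, which may depend on the input,\footnote{As in \cite[Section~5.1]{BCCCFKS24}, the bounds are understood for $\eps<3$. Larger values are covered by the oracle for $\eps=1$.} every undirected, unweighted graph with unique shortest paths has a randomized $f$-DSO with stretch $3+\eps$ and, w.h.p., space $\Otilde(n^{2-\frac{\alpha}{f+1}}) \cdot O(\log n/\eps)^{f+2}$, query time $O(n^\alpha/\eps^2)$, and preprocessing time $\Otilde(mn^{2-\frac{\alpha}{f+1}}) \cdot O(\log n/\eps)^{f+1}$.
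\end{theorem}

Their proof handles short paths by a hierarchically sampled replacement path covering that is interleaved with Thorup--Zwick spanners. For long paths, it takes the fault-tolerant trees, trapezoids, and expaths of~\cite{CCFK17} and adds two kinds of pivots, a notion of granularity, and a fast algorithm for computing expaths. Bil\`o et al.~\cite{BCCCFS24} later generalized and derandomized the construction. They replaced the part for short paths and adapted the one for long paths. Replacement path coverings have since been simplified~\cite{BCCCS26}, but this does not remove the machinery for long paths. Haeupler, Long, Roeyskoe, and Saranurak~\cite{HLRS26} took a different route via length-constrained expanders. They obtain space $\Otilde(f^4n^{1+1/k})$ with the larger stretch $O(k^4)$.

We derive Theorem~\ref{thm:original} from the following result, which we prove from scratch.

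\begin{theorem}
\label{thm:main}
Fix an integer $f \ge 1$. Every undirected, unweighted graph has a randomized $f$-DSO with stretch $3$ and query time $O(\log^6 n)$ that w.h.p.\ has space $\Otilde(n^{2-\frac{1}{f+2}})$ and preprocessing time $\Otilde(mn^{2-\frac{1}{f+2}})$.
\end{theorem}

Since $\frac{\alpha}{f+1} < \frac{1}{2f+2} < \frac{1}{f+2}$, this one oracle meets the bounds of Theorem~\ref{thm:original} for all $\alpha$ and $\eps$ at once. It does not need unique shortest paths, and its answers are correct for every outcome of the random choices. It also settles the first open problem of~\cite{BCCCFKS24}, which asks for polylogarithmic query time in truly subquadratic space. The proof uses no replacement path coverings, spanners, trapezoids, expaths, or granularity. Two ideas take their place.

\paragraph{Fault-Tolerant Trees Between Sets.}
Fault-tolerant trees are due to Chechik et al.~\cite{CCFK17}, who build one for each pair of vertices. For long paths, we build them for pairs of vertex \emph{sets}, namely, pieces of Euler tours in a sparse cover. There are so few pieces that all pairs fit into subquadratic space. Hence, a query never has to search for a pivot on the replacement path, which is the bottleneck in~\cite{BCCCFKS24}.

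\paragraph{One Scale per Path.}
In~\cite{CCFK17,BCCCFKS24}, a path is resolved ever more finely towards its ends. We treat a long path at a single resolution, proportional to its length. This leaves $O(f)$ small gaps near the failures. Each gap is a smaller instance of the same problem, and we close it by induction.

\paragraph{Ideas from Earlier Work.}
Besides the trees, we take from~\cite{CCFK17} the auxiliary graph on the endpoints of the failing edges and the idea of rerouting a path via a nearby endpoint. We distinguish short and long paths as in~\cite{BCCCFKS24}. Pivots and bunches are from~\cite{TZ05}, and our tree for finding the closest pivot plays the role of the pivot trees in~\cite{BCCCFS24}. Sparse covers are due to Awerbuch and Peleg~\cite{AP90}. They were applied to edge failures in~\cite{CLPR12,HLRS26}, and Duan, Gu, and Ren~\cite{DGR21} combined tree covers with fault-tolerant trees to handle vertex failures in superquadratic space. Cutting an Euler tour at the failures is a standard device in connectivity oracles, see Duan and Pettie~\cite{DP20}.

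\paragraph{Open Problems.}
Without failures, stretch $3$ is possible in space $O(n^{3/2})$~\cite{TZ05}. We do not know whether an $f$-DSO with stretch $3$ and polylogarithmic query time can come close to this for every constant $f$. We also leave weighted graphs open.

\section{Overview}
\label{sec:overview}

\textbf{Fault-Tolerant Trees.}
The root of a tree describes a shortest path between two vertex sets by naming $h$ \emph{cells} that cover it. If one of the cells contains a failure, we delete the whole cell and move to a child, which describes a new path. After at most $f$ steps no failure is left, so the tree has size $O(h^f)$. The reported length is at most that of any path that avoids the damaged cells and is not too long.

\medskip\noindent
\textbf{Short Paths.}
If the cells are single edges, a tree of size $O(L^f)$ reports replacement distances up to $2L$ exactly. We take the stretch-$3$ oracle of Thorup and Zwick and replace its stored distances by such trees. This handles all distances up to $L$ in space $\Otilde(L^f n^{3/2})$.

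\medskip\noindent
\textbf{Long Paths.}
Call $s$, $t$, and the endpoints of the failing edges \emph{terminals}. For a replacement path of length $d>L$, we choose a radius $R$ that is smaller than $d$ by a logarithmic factor. As cells, we take clusters of diameter below $R$, so $h$ is polylogarithmic. A subpath that keeps distance $R$ from all terminals then avoids all damaged cells.

We do not know where such a subpath starts and ends, only that its ends are at distance $R$ from a terminal. We therefore cover all balls of radius $R$ by shallow trees and halve their Euler tours repeatedly, which gives $O(n/R)$ \emph{blocks}. For a given query, $O(\log n)$ failure-free blocks contain all possible ends, and we try all pairs of them. The trees for all pairs of blocks take space $\Otilde(n^2/L^2)$. Balancing this with $\Otilde(L^fn^{3/2})$ gives Theorem~\ref{thm:main}.

\section{Preliminaries}
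\label{sec:prelims}

Throughout, $f$ is a constant and, as in~\cite{BCCCFKS24}, we assume $m=\Omega(n)$. For a set $A$ of vertex pairs, $G-A$ is the graph $G$ without the edges in $A$. We write $|P|$ for the number of edges of a path $P$ and $P[x..y]$ for its subpath from $x$ to $y$. For vertex sets $X,Y$ in a graph $H$, the distance $d_H(X,Y)$ is the minimum length of a path from $X$ to $Y$, or $\infty$ if there is none. We identify a vertex with its singleton set, and we let $\ball(v,r)=\{x \in V \mid d_G(v,x)\le r\}$. Sets and maps are stored as sorted arrays, so a lookup takes time $O(\log n)$.

We need the most basic kind of sparse cover~\cite{AP90,Peleg00} and include the standard proof. Let $\kappa = 4\lceil\log_2 n\rceil+6$.

\begin{lemma}[Sparse cover]
\label{lem:cover}
For every positive integer $r$, one can compute in time $\Otilde(mn)$ a family $\C_r$ of vertex sets, called \emph{clusters}, with the following properties.
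\begin{enumerate}[(i)]
\item Every vertex $v$ has a \emph{home cluster} $C_r(v) \in \C_r$ that contains $\ball(v,r)$.
\item For every $C\in\C_r$, the graph $G[C]$ has a spanning tree $\tau_C$ of diameter at most $\kappa r$.
\item $\sum_{C\in\C_r}|C| \le 2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices that have no home yet. While $U \neq \emptyset$, pick $x\in U$ and start with $Y=\ball(x,r)$. Compute
\[
  W=\{w\in U \mid \ball(w,r)\cap Y\neq\emptyset\}
  \quad\text{and}\quad
  Z=\bigcup_{w\in W}\ball(w,r).
\]
If $|Z|>2|Y|$, replace $Y$ by $Z$ and repeat this step. Otherwise, make $Z$ a cluster and the home of all vertices in $W$, and call $Y$ its \emph{kernel}.

The set $Y$ is always a union of balls around vertices of $U$, so $Y\subseteq Z$ and $x \in W$. The balls of the vertices that remain in $U$ miss the kernel. Hence, the kernels are pairwise disjoint, which gives (iii). A cluster is completed after at most $\log_2 n+1$ steps, each of which increases the radius of the induced subgraph around $x$ by at most $2r$. A breadth-first search tree of $G[Z]$ rooted at $x$ thus has depth at most $(2\log_2 n+3)r$, which gives (ii). There are at most $n$ clusters, and each step takes two breadth-first searches.
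\end{proof}

\section{Fault-Tolerant Trees}
\label{sec:trees}

Fix a length bound $D$ and a family of sets of vertex pairs, called \emph{cells}, such that the edges of any path of length at most $D$ can be covered by at most $h$ cells. We use two such families.
\begin{itemize}
\item \emph{Edge cells} are the sets $\{e\}$ for $e\in E$. Here, $h=D$.
\item \emph{Cluster cells} of $\C_r$ are the sets $\binom{C}{2}$ for $C\in\C_r$. Here, $h=\lceil D/r\rceil$. Indeed, cut the path into pieces of at most $r$ edges. Each piece lies in the home cluster of its first vertex.
\end{itemize}

\paragraph{Construction.}
Let $X,Y\subseteq V$. Every node $\nu$ of the tree $\FT(X,Y)$ has a set $A_\nu$ of deleted pairs, which is empty at the root. If $d_{G-A_\nu}(X,Y)>D$, then $\nu$ is a leaf with \emph{value} $\infty$. Otherwise, let $P_\nu$ be a shortest path from $X$ to $Y$ in $G-A_\nu$. The value of $\nu$ is then $|P_\nu|$. If, in addition, $\nu$ has depth less than $f$, we cover $P_\nu$ by at most $h$ cells. For each such cell $K$, we create a child whose set of deleted pairs is $A_\nu\cup K$.

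A node stores only its value, the last vertex of $P_\nu$, and the name of the cell for each child. There are at most $h^j$ nodes at depth $j$, so the tree takes space $O(h^f)$. Each node is built in time $\Otilde(m)$ by a breadth-first search.

\paragraph{Query.}
Given $F$ with $|F|\le f$, we start at the root and maintain the set $F\setminus A_\nu$ for the current node $\nu$. As long as a cell named in $\nu$ meets $F\setminus A_\nu$, we move to the corresponding child. We call the last node the \emph{output node} and denote its value by $\FT(X,Y,F)$.

For edge cells, we look up the failing edges among the cells of $\nu$, so the query takes time $O(\log n)$. For cluster cells, we look up their endpoints in each of the clusters named in $\nu$, so the query takes time $O(h\log n)$.

\begin{lemma}
\label{lem:tree}
Let $\nu$ be the output node of $\FT(X,Y)$ for $F$.
\begin{enumerate}[(i)]
\item If $\nu$ has finite value, then $P_\nu$ is a path in $G-F$. In particular, $\FT(X,Y,F)\ge d_{G-F}(X,Y)$.
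\item If a path $P$ from $X$ to $Y$ has length at most $D$, and none of its edges is in a cell that meets $F$, then $\FT(X,Y,F)\le|P|$.
\item For edge cells, $A_\nu\subseteq F$, and $\FT(X,Y,F)=d_{G-F}(X,Y)$ whenever this distance is at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path $P_\nu$ avoids $A_\nu$. If $\nu$ has depth less than $f$, it also avoids $F\setminus A_\nu$ because the cells covering it do. If $\nu$ has depth $f$, then $F\setminus A_\nu$ is empty, as each step removed an element from this set. This proves (i). The set $A_\nu$ is a union of cells that meet $F$. So the path $P$ in (ii) exists in $G-A_\nu$, and the value of $\nu$ is at most $|P|$. Finally, an edge cell that meets $F$ is a subset of $F$. Hence $A_\nu \subseteq F$, and (ii) applies to every path from $X$ to $Y$ in $G-F$ of length at most $D$. Together with (i), this gives (iii).
\end{proof}

\section{Handling Short Paths}
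\label{sec:short}

\begin{lemma}
\label{lem:short}
For every positive integer $L$, there is a data structure that answers a query $(u,v,F)$ in time $O(\log n)$ with a value $\widehat d(u,v,F)\ge d_{G-F}(u,v)$. If $d_{G-F}(u,v)\le L$, then $\widehat d(u,v,F)\le 3\,d_{G-F}(u,v)$. W.h.p., it has space $\Otilde(L^fn^{3/2})$ and preprocessing time $\Otilde(L^fmn^{3/2})$.
\end{lemma}

\begin{proof}
Sample a set $B$ of \emph{pivots} by taking each vertex independently with probability $\min\{1,(2f{+}3)\ln n/\sqrt n\}$. W.h.p., $|B|=\Otilde(\sqrt n)$. For $u\in V$ and $A\subseteq E$ with $|A|\le f$, let
\[
  \bunch(u,A)=\{v\in V \mid d_{G-A}(u,v)<d_{G-A}(u,B)\}.
\]
If this set has $\lceil\sqrt n\rceil$ or more elements, then there is no pivot among the $\lceil\sqrt n\rceil$ vertices closest to $u$ in $G-A$, with ties broken by vertex label. This event has probability at most $n^{-(2f+3)}$. There are at most $n^{2f+1}$ pairs $(u,A)$, so w.h.p.\ all bunches have size at most $\sqrt n$.

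We store the following trees, all with edge cells and $D=2L$.
\begin{enumerate}[(a)]
\item The tree $\FT(p,v)$ for all $p\in B$ and $v\in V$.
\item The tree $\FT(u,B)$ for all $u\in V$.
\item For every node $\nu$ of a tree $\FT(u,B)$ and every $v\in\bunch(u,A_\nu)$, the tree from $u$ to $v$ built with $G-A_\nu$ in place of $G$ and $f-|A_\nu|$ in place of $f$. We call it $\FT_\nu(u,v)$ and attach it to $\nu$ under the key $v$.
\end{enumerate}
The trees in (a) and (b) have $\Otilde(L^fn^{3/2})$ nodes in total. A node $\nu$ at depth $j$ has $|A_\nu|=j$, so the number of nodes in (c) is at most
\[
  n\sum_{j=0}^{f}(2L)^j\cdot\sqrt n\cdot O(L^{f-j})=O(L^fn^{3/2}).
\]
This gives the space and the preprocessing time.

To answer $(u,v,F)$, find the output node $\nu$ of $\FT(u,B)$ for $F$. Recall that $A_\nu\subseteq F$, and write $d=d_{G-F}(u,v)$. If $v\in\bunch(u,A_\nu)$, return $\FT_\nu(u,v,F\setminus A_\nu)$. By Lemma~\ref{lem:tree}, this value is at least $d$, and it equals $d$ if $d\le L$.

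Otherwise, return $|P_\nu|+\FT(p,v,F)$, where $p \in B$ is the last vertex of $P_\nu$, or return $\infty$ if $\nu$ has value $\infty$. This is at least $d$ by Lemma~\ref{lem:tree}(i). Suppose $d\le L$. Since $v$ is not in the bunch,
\[
  d_{G-A_\nu}(u,B)\le d_{G-A_\nu}(u,v)\le d.
\]
So $P_\nu$ exists and has length at most $d$. As it lies in $G-F$, we get $d_{G-F}(p,v)\le 2d\le D$. By Lemma~\ref{lem:tree}(iii), the returned value is at most $d+2d$.
\end{proof}

\section{Handling Long Paths}
\label{sec:long}

Let $\lambda=\lceil n^{1/(2f+4)}\rceil$. We build the data structure of Lemma~\ref{lem:short} with $L=42f\kappa^2\lambda$. A \emph{scale} is a number $r\in\{\lambda,2\lambda,4\lambda,\dots\}$ with $r\le n$. Each scale comes with the parameters
\[
  R=2\kappa r,\qquad \Delta=\kappa R,\qquad D=42f\Delta,
\]
and with the two covers $\C_r$ and $\C_R$. The spanning trees of the first have diameter less than $R$, and those of the second have diameter at most $\Delta$.

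\subsection{Blocks}
\label{subsec:blocks}

Fix a scale $r$. For each cluster $C\in\C_R$ with more than $R$ vertices, take an Euler tour of $\tau_C$, that is, a closed walk that traverses every edge of $\tau_C$ once in each direction. We define \emph{blocks} recursively. The whole tour is a block. Any block of length more than $R$ is cut into two consecutive subwalks whose lengths differ by at most $1$. These are again blocks, and we call them its children.

The blocks of $C$ form a binary hierarchy with $O(\log n)$ levels, whose leaves have length between $R/2$ and $R$. The tour has length less than $2|C|$, so $C$ has at most $8|C|/R$ blocks. By Lemma~\ref{lem:cover}(iii), the scale has at most $16n/R$ blocks in total.

For every pair $X,Y$ of blocks of the scale, viewed as vertex sets, we store the tree $\FT(X,Y)$ with length bound $D$ and the cluster cells of $\C_r$. Note that $h=D/r=84f\kappa^2=O(\log^2 n)$. We also store the two covers, the tours with their hierarchies, and the two positions of each edge of $\tau_C$ on the tour of $C$.

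\subsection{Query Algorithm}
\label{subsec:query}

Fix a query $(s,t,F)$. Let $T$ be the set of \emph{terminals}, consisting of $s$, $t$, and the endpoints of the edges in $F$. Thus, $|T|\le 2f+2$.

Consider a scale $r$ and a cluster $C \in \C_R$ that has more than $R$ vertices and is the home of a terminal $z$. A block of $C$ is \emph{active} if it contains no failing edge and is either the whole tour or a child of a block that contains one. Failing edges occupy at most $2f$ positions of the tour, so each level has at most $2f$ blocks with a failing edge. Hence, $C$ has $O(\log n)$ active blocks, and we find them top-down in time $O(\log n)$.

Each active block $X$ receives an \emph{anchor} $a(X)\in T$. If the tour has no failing edge, the anchor is $z$. Otherwise, it is the vertex at which the tour, followed cyclically from $X$, first enters a failing edge. This vertex can be read off from the positions of the failing edges. In both cases, $X$ and $a(X)$ lie in the same component of $\tau_C-F$. Therefore,
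\begin{equation}
\label{eq:anchor}
  d_{G-F}(a(X),x)\le\Delta\qquad\text{for all } x\in X.
\end{equation}

We build a weighted multigraph $H$ on $T$ with two kinds of edges.
\begin{itemize}
\item Any two terminals $u,v$ are joined by an edge of weight $\widehat d(u,v,F)$.
\item For each scale and each pair $X,Y$ of active blocks of that scale, $a(X)$ and $a(Y)$ are joined by an edge (possibly a loop) of weight $\FT(X,Y,F)+2\Delta$.
\end{itemize}
The oracle returns $d_H(s,t)$.

\subsection{Approximation Guarantee}
\label{subsec:stretch}

We first show that $H$ captures any path that stays away from the terminals, up to a small gap at either end.

\begin{lemma}
\label{lem:far}
Fix a scale $r$. Let $Q$ be a path in $G$ from $x$ to $x'$ of length at most $D$, all of whose vertices $y$ satisfy $d_G(y,T)\ge R$. Let $z,z'$ be terminals with $d_{G-F}(z,x)=d_{G-F}(z',x')=R$. Then there are terminals $a,a'$ such that
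\[
  d_{G-F}(z,a)\le2\Delta,\qquad d_H(a,a')\le|Q|+2\Delta,\qquad d_{G-F}(a',z')\le2\Delta.
\]
\end{lemma}

\begin{proof}
The cluster $C_R(z)$ contains a path of length $R$ from $z$ to $x$. So it has more than $R$ vertices, and $x$ lies on one of its leaf blocks. That block has length at most $R$, so each of its edges has an endpoint at distance less than $R$ from $x$. Since $d_G(x,T)\ge R$, none of these edges fails. Among this leaf and its ancestors, let $X$ be the highest block without a failing edge. It is active and contains $x$. By~\eqref{eq:anchor}, its anchor $a=a(X)$ satisfies $d_{G-F}(z,a)\le R+\Delta\le2\Delta$. In the same way, we obtain an active block $Y$ containing $x'$ whose anchor $a'=a(Y)$ satisfies $d_{G-F}(a',z')\le2\Delta$.

If the cell of a cluster $C\in\C_r$ meets $F$, then $C$ contains a terminal. All vertices of $C$ are then within distance $\kappa r<R$ of $T$, so none of them is on $Q$. Lemma~\ref{lem:tree}(ii) gives $\FT(X,Y,F)\le|Q|$. Hence, $H$ has an edge between $a$ and $a'$ of weight at most $|Q|+2\Delta$.
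\end{proof}

\begin{lemma}
\label{lem:stretch}
All terminals $u,v$ satisfy $d_{G-F}(u,v)\le d_H(u,v)\le3\,d_{G-F}(u,v)$.
\end{lemma}

\begin{proof}
The weight of every edge of $H$ is at least the distance of its endpoints in $G-F$. This follows from Lemma~\ref{lem:short} for edges of the first kind, and from Lemma~\ref{lem:tree}(i) and~\eqref{eq:anchor} for those of the second kind. This proves the lower bound.

For the upper bound, we may assume that $d=d_{G-F}(u,v)$ is finite, and we use induction on $d$. If $d\le L$, the edge of weight $\widehat d(u,v,F)$ suffices. Otherwise, let $r$ be the largest number in $\{\lambda,2\lambda,4\lambda,\dots\}$ with $42f\kappa^2r\le d$. It is a scale since $d<n$, and its parameters satisfy
\begin{equation}
\label{eq:scale}
  21f\Delta\le d<D.
\end{equation}
In particular, $2\Delta<d$. The induction hypothesis thus gives, for all terminals $z,z'$,
\begin{equation}
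\label{eq:gap}
  d_{G-F}(z,z')\le2\Delta\quad\Longrightarrow\quad d_H(z,z')\le6\Delta.
\end{equation}

Let $P$ be a shortest $u$-$v$-path in $G-F$. Let $u=x_0,x_1,\dots,x_k=v$ be the vertices $x$ of $P$ with $d_G(x,T)\le R$, in their order along $P$, and let $P_i=P[x_i..x_{i+1}]$. Let $z_i$ be a terminal closest to $x_i$ in $G$, so $z_0=u$ and $z_k=v$. A shortest path from $x_i$ to $z_i$ in $G$ contains only one terminal and therefore no failing edge. Hence, $d_{G-F}(x_i,z_i)=d_G(x_i,T)\le R$. We claim that
\begin{equation}
\label{eq:step}
  d_H(z_i,z_{i+1})\le|P_i|+14\Delta\qquad\text{for all } 0\le i<k.
\end{equation}
If $P_i$ is a single edge, then $d_{G-F}(z_i,z_{i+1})\le2R+1\le2\Delta$, and~\eqref{eq:gap} proves the claim. Otherwise, $P_i$ has inner vertices, all at distance more than $R$ from $T$ in $G$. Its two ends are then at distance exactly $R$ from $T$. As $|P_i|\le d<D$, Lemma~\ref{lem:far} applies to $P_i$, $z_i$, and $z_{i+1}$. Together with~\eqref{eq:gap}, it gives
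\[
  d_H(z_i,z_{i+1})\le d_H(z_i,a)+d_H(a,a')+d_H(a',z_{i+1})\le6\Delta+(|P_i|+2\Delta)+6\Delta,
\]
which is~\eqref{eq:step}.

View $z_0,\dots,z_k$ as a walk from $u$ to $v$ on the set $T$, and cut out closed subwalks until no terminal repeats. At most $|T|-1\le 3f$ of the steps $(z_i,z_{i+1})$ remain, and the corresponding paths $P_i$ are edge-disjoint subpaths of $P$. Summing~\eqref{eq:step} over these steps and using~\eqref{eq:scale}, we obtain
\[
  d_H(u,v)\le d+3f\cdot14\Delta\le3d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

The stretch is $3$ by Lemma~\ref{lem:stretch}.

Since $L=\Otilde(\lambda)$, the data structure for short paths w.h.p.\ takes space
\[
  \Otilde(\lambda^fn^{3/2})=\Otilde\big(n^{\frac32+\frac{f}{2f+4}}\big)=\Otilde\big(n^{2-\frac1{f+2}}\big).
\]
There are $O(\log n)$ scales. Each needs $O(n)$ words for its covers and tours, and it has at most $(16n/R)^2=O(n^2/\lambda^2)$ trees of size $O(\log^{2f}n)$. This adds up to $\Otilde(n^2/\lambda^2)=\Otilde(n^{2-\frac1{f+2}})$ as well. The covers and tours are computed in time $\Otilde(mn)$, and every tree node in time $\Otilde(m)$. The preprocessing time is therefore $\Otilde(mn^{2-\frac1{f+2}})$ w.h.p.

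A query makes $O(1)$ calls to the data structure for short paths. In each of the $O(\log n)$ scales, it evaluates the trees of $O(\log^2n)$ pairs of active blocks, each in time $O(h\log n)=O(\log^3n)$. It then computes one distance in $H$, which has $O(1)$ vertices and $O(\log^3 n)$ edges. The total query time is $O(\log^6n)$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:original}.\qed

\end{document}
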